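\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pt}{\partial}

\begin{document}

\title{Domino tileability by counting chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pak, Sheffer and Tassy showed that domino tileability of a simply connected
region with perimeter~$p$ can be decided in time $O(p\log p)$.  We give a
short proof, based on Hall's theorem and a count of diagonal chords.
It also improves the time to~$O(p)$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\noindent
A \emph{domino tiling} of a region $R$ in the square grid is a perfect
matching of its cells, so its existence can be decided in time polynomial in
the area.  For regions without holes one can do much better.  In~1990,
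Thurston~\cite{Thu} used \emph{height functions} to solve the problem in time
nearly linear in the area.  Twenty-five years later, it turned out that most
of the cells need not be looked at.

\begin{thm}[Pak, Sheffer and Tassy \cite{PST}]\label{t:pst}
Domino tileability of a simply connected region in $\Z^2$ with perimeter $p$
can be decided in time $O(p\log p)$.
\end{thm}

The proof in~\cite{PST} characterizes the boundary values of height functions
by means of geodesic paths.  It then subdivides $R$ into $O(p)$ squares and
triangles of various sizes, builds a graph of bounded degree on their corners,
and computes the maximum height function on this graph with a Dijkstra-type
algorithm.  We know of no later proof or improvement
(cf.~$\S$\ref{ss:fin-corners}).

In this paper we give a proof which needs none of these steps, and which
removes the logarithm.  The region is given by its \emph{boundary word}, the
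sequence of $p$ unit steps around~$\pt R$ (see~$\S$\ref{ss:input} for other
conventions).  As in~\cite{PST}, operations on integers with $O(\log p)$ bits
have unit cost.

\begin{thm}\label{t:main}
Domino tileability of a simply connected region in $\Z^2$ with perimeter $p$
can be decided in time $O(p)$.
\end{thm}

Here is the idea.  From every second lattice point of $\pt R$, draw the
diagonal rays that enter~$R$, and stop each of them when it hits the boundary.
This gives $O(p)$ \emph{chords}, which we call black or white according to
their slope.  We show that $R$ is tileable exactly when every boundary arc has
at least as many black chord ends, and at least as many white chord ends, as
there are chords with both ends on the arc.  Inequalities of this form are
familiar from the scheduling of unit jobs, and are tested by a greedy sweep.
Apart from radix sort, we use only Hall's marriage theorem and the Jordan
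curve theorem.

\smallskip

We prove the criterion in Section~\ref{s:tileability} and turn it into an
algorithm in Section~\ref{s:algorithm}.  Section~\ref{s:fin} traces the ideas
to their sources and lists some open problems.

\section{Tileability criteria}\label{s:tileability}

\noindent
Throughout, $R$ is a finite union of closed unit cells whose boundary is a
simple closed curve of length~$p$.  Call a lattice point $(x,y)$ \emph{even}
if $x+y$ is even.  Every cell has exactly one diagonal with even endpoints.
Color the cell and this diagonal \emph{black} if the slope is~$1$, and
\emph{white} if the slope is~$-1$.  This is the chessboard coloring.

Let $\Gamma$ be the plane graph whose vertex set $V$ consists of the even
points of~$R$, and whose edges are these diagonals, one for each cell of~$R$.
Two cells of different colors that share a corner also share a side, and every
side has an even endpoint.  Therefore:
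\begin{quote}
\emph{A black cell and a white cell form a domino if and only if their edges
in $\Gamma$ have a common endpoint.}
\end{quote}
In particular, $\Gamma$ is connected.

For $X\subseteq V$, let $b(X)$ and $w(X)$ be the numbers of black and of white
edge ends at vertices of~$X$; an edge with both ends in $X$ is counted twice.
Put $\sigma(X)=b(X)-w(X)$, and let $\delta(X)$ be the number of edges with
exactly one end in~$X$.  Our first criterion is a restatement of Hall's
theorem~\cite{Hall}: one side of a finite bipartite graph can be matched into
the other if and only if each of its subsets $S$ has at least $|S|$ neighbors.

\begin{lem}\label{l:hall}
The region $R$ is tileable if and only if $|\sigma(X)|\le\delta(X)$ for all
$X\subseteq V$.
\end{lem}

\begin{proof}
Let $\beta(X)$ count the black edges with both ends in~$X$, and let
$\omega(X)$ count the white edges with at least one end in~$X$.  Write
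$\delta=\delta_b+\delta_w$ according to color.  Then $b=2\beta+\delta_b$ and
$w=2\omega-\delta_w$, so
\[
\delta(X)-\sigma(X)\,=\,2\bigl(\omega(X)-\beta(X)\bigr).
\]
If the black edges can be matched to distinct adjacent white edges, then
$\beta(X)\le\omega(X)$ for all~$X$.  The converse holds by Hall's theorem: a
set $S$ of black edges with set of endpoints $X$ has $\omega(X)$ white
neighbors, and $|S|\le\beta(X)$.  Thus the black cells can be matched into the
white cells exactly when $\sigma\le\delta$.  In the same way, the white cells
can be matched into the black cells exactly when $-\sigma\le\delta$.
Both matchings exist if and only if $R$ is tileable.
\end{proof}

An interior vertex of $\Gamma$ meets two collinear black edges and two
collinear white edges.  Hence
\begin{equation}\label{eq:sigma}
\sigma(X)\,=\,\sigma(X\cap\pt R)\qquad\text{for all } X\subseteq V.
\end{equation}
Extend an edge of $\Gamma$ straight through interior vertices, in both
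directions, until it reaches~$\pt R$.  We call the resulting segment a
\emph{chord}; see Figure~\ref{fi:chords}.  A chord has a single color and
meets $\pt R$ only at its two ends.  Every edge lies on exactly one chord, and
every interior vertex lies on exactly one chord of each color.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\foreach \x/\y in {0/0,2/0,1/1,0/2,2/2,3/1,5/1,7/1,6/0,6/2}
  {\fill[black!12] (\x,\y) rectangle +(1,1);}
\draw[black!35] (0,0) grid (3,3);
\draw[black!35] (3,1) grid (5,2);
\draw[black!35] (5,0) grid (8,3);
\draw[very thick] (0,0)--(3,0)--(3,1)--(5,1)--(5,0)--(8,0)--(8,3)--(5,3)
  --(5,2)--(3,2)--(3,3)--(0,3)--cycle;
\draw[thick] (0,0)--(3,3) (2,0)--(3,1) (0,2)--(1,3) (3,1)--(4,2)
  (5,1)--(7,3) (6,0)--(8,2);
\draw[thick,dashed] (2,0)--(0,2) (3,1)--(1,3) (5,1)--(4,2) (6,0)--(5,1)
  (8,0)--(5,3) (8,2)--(7,3);
\foreach \x/\y in {0/0,2/0,3/1,5/1,6/0,8/0,8/2,7/3,5/3,4/2,3/3,1/3,0/2,
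  1/1,2/2,7/1,6/2} {\fill (\x,\y) circle (2.2pt);}
\node[below left] at (0,0) {$v_1$};   \node[below] at (2,0) {$v_2$};
\node[below right] at (3,1) {$v_3$};  \node[below left] at (5,1) {$v_4$};
\node[below] at (6,0) {$v_5$};        \node[below right] at (8,0) {$v_6$};
\node[right] at (8,2) {$v_7$};        \node[above] at (7,3) {$v_8$};
\node[above] at (5,3) {$v_9$};        \node[above] at (4,2) {$v_{10}$};
\node[above] at (3,3) {$v_{11}$};     \node[above] at (1,3) {$v_{12}$};
\node[left] at (0,2) {$v_{13}$};
\end{tikzpicture}
\caption{Black chords (solid) and white chords (dashed).  The arc
$I=\{v_4,\dots,v_9\}$ has $e(I)=5$ and $b(I)=4$, so this region has no tiling,
although it has ten cells of each color.}
\label{fi:chords}
\end{figure}

Let $v_1,\dots,v_m$ be the even points of $\pt R$ in counterclockwise order,
so $m=p/2$.  An \emph{arc} is a set $I=\{v_i,v_{i+1},\dots,v_j\}$ with
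$1\le i\le j\le m$.  Let $e(I)$ be the number of chords with both ends in~$I$,
and $c(I)$ the number with exactly one end in~$I$.  Note that $b(I)$ and
$w(I)$ are the numbers of black and of white chord ends in~$I$.  We use two
standard consequences of the Jordan curve theorem.
\begin{enumerate}[label=(J\arabic*)]
\item A chord cuts $R$ into two discs, one on each side of it.  Each disc is
bounded by the chord and one of the two boundary paths between its ends.
\item If $i<j<k<l$, then every path in $R$ from $v_i$ to $v_k$ meets every
path in $R$ from $v_j$ to~$v_l$.
\end{enumerate}

\begin{lem}\label{l:cut}
For every arc $I$, the minimum of $\delta(X)$ over all $X\subseteq V$ with
$X\cap\pt R=I$ is equal to $c(I)$.
\end{lem}

\begin{proof}
Each chord counted by $c(I)$ contains an edge leaving~$X$, so
$\delta(X)\ge c(I)$.

To attain the bound, call a chord \emph{inner} if both its ends are in~$I$.
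Let $X$ consist of $I$ and all vertices of inner chords.  Suppose that an edge
of a chord $\ell$ joins $v\in X$ to a vertex outside~$X$, so that $\ell$ is
not inner.  We claim that $\ell$ has an end in $I$ such that all vertices of
$\ell$ from this end to $v$ are in~$X$.

If $v\in\pt R$, then $v$ is the required end.  Otherwise the second chord
$\ell'$ through $v$ is inner.  By~(J1), it cuts off a disc $D$ in which all
even points of $\pt R$ belong to~$I$.  Since $\ell$ crosses $\ell'$ at $v$ and
nowhere else, one of the two parts into which $v$ divides $\ell$ lies in~$D$,
and so ends in~$I$.  Through each interior vertex $u\ne v$ of this part there
is a chord parallel to~$\ell'$.  That chord does not meet~$\ell'$, so it stays
in $D$ and is inner.  Hence $u\in X$, which proves the claim.

Thus $\ell$ is counted by $c(I)$, and our edge is the first one that leaves
$X$ when $\ell$ is traversed from its end in~$I$.  It follows that
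$\delta(X)\le c(I)$.
\end{proof}

We can now pass from arbitrary sets of vertices to arcs.

\begin{thm}\label{t:criterion}
The region $R$ is tileable if and only if every arc $I$ satisfies
\begin{equation}\label{eq:criterion}
e(I)\le b(I)\qquad\text{and}\qquad e(I)\le w(I).
\end{equation}
\end{thm}

\begin{proof}
Counting the chord ends in $I$ gives $b(I)+w(I)=2e(I)+c(I)$.  So
\eqref{eq:criterion} is equivalent to $|\sigma(I)|\le c(I)$.

Suppose that $R$ is tileable.  Given an arc $I$, choose $X$ that attains the
minimum in Lemma~\ref{l:cut}.  By \eqref{eq:sigma} and Lemma~\ref{l:hall}, we
have $|\sigma(I)|=|\sigma(X)|\le\delta(X)=c(I)$.

Conversely, suppose that $|\sigma(I)|\le c(I)$ for all arcs.  The arc
$\{v_1,\dots,v_m\}$ has $c=0$, so $\sigma(V)=0$.  Call $X$ \emph{bad} if
$|\sigma(X)|>\delta(X)$.  The sets $\varnothing$ and $V$ are not bad, and the
complement of a bad set is bad, with the same value of~$\delta$.

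Assume that $R$ is not tileable.  By Lemma~\ref{l:hall} there is a bad
set~$X$; choose one with $\delta(X)$ minimal.  Both $\sigma$ and $\delta$ add
up over the components of the subgraph induced by~$X$, so some component is
bad.  Every component has $\delta>0$, since $\Gamma$ is connected.  By
minimality there is only one component.  For the same reason,
$V\setminus X$ induces a connected subgraph.

By~(J2), there are no $i<j<k<l$ such that $v_i,v_j,v_k,v_l$ lie alternately in
$X$ and in $V\setminus X$.  After replacing $X$ by its complement if
necessary, the set $I=X\cap\pt R$ is therefore an arc.  (It is not empty,
because $\sigma(X)\ne0$.)  Now Lemma~\ref{l:cut} gives
$|\sigma(X)|=|\sigma(I)|\le c(I)\le\delta(X)$, a contradiction.
\end{proof}

\section{Algorithm for testing the criterion}\label{s:algorithm}

\subsection{Outline}
We write $[i,j]$ for a chord with ends $v_i$ and $v_j$, where $i<j$, and we
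put $w_t=w(\{v_t\})$.  The algorithm first lists the chords.  It then tests
all the inequalities $e(I)\le w(I)$ in one sweep, and all the inequalities
$e(I)\le b(I)$ in a second sweep of the same kind.

\subsection{Finding the chords}\label{ss:chords}
Walk around $\pt R$ counterclockwise, keeping track of the coordinates, with
the starting point as the origin.  The turn that the walk makes at $v_t$ shows
which cells at $v_t$ belong to~$R$.  There are at most three, and each of them
gives one chord end.  Record this end by its color, the index~$t$, and the
point $(x,y)$ a quarter of the way from $v_t$ along the diagonal of the cell.

The chords on a given line have disjoint interiors.  So, from left to right,
the first two recorded points on the line belong to one chord, the next two
belong to another, and so on.  It is thus enough to sort the black records
lexicographically by $(x-y,\,x)$, sort the white records by $(x+y,\,x)$, and
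pair up consecutive records.  There are $O(p)$ keys, whose entries are
multiples of $1/4$ of absolute value $O(p)$.  Radix sort takes time $O(p)$.

\subsection{The sweep}\label{ss:sweep}
Think of a chord $[i,j]$, of either color, as a job which arrives at time $i$
and has \emph{deadline}~$j$, and of $w_t$ as the number of jobs that can be
done at time~$t$.  Start with an empty queue~$Q$.  For $t=1,\dots,m$, carry
out the following \emph{round}.
\begin{enumerate}[label=(\roman*)]
\item Insert into $Q$ all chords of the form $[t,j]$.
\item Delete from $Q$ the $w_t$ chords with the earliest deadlines, breaking
ties arbitrarily.  If $Q$ has fewer than $w_t$ chords, delete them all.
\item If $Q$ still contains a chord with deadline~$t$, stop and reject.
\end{enumerate}

\begin{lem}\label{l:sweep}
The sweep rejects if and only if $e(I)>w(I)$ for some arc~$I$.
\end{lem}

\begin{proof}
Suppose that the sweep does not reject, and let $I=\{v_i,\dots,v_j\}$.  All
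chords with both ends in $I$ are deleted in rounds $i,\dots,j$.  These rounds
delete at most $w(I)$ chords, so $e(I)\le w(I)$.

Suppose now that it rejects in round~$j$.  Call a chord \emph{urgent} if its
deadline is at most~$j$.  Take the smallest $i\le j$ such that $Q$ contains an
urgent chord at the end of each of the rounds $i,\dots,j$, and let
$I=\{v_i,\dots,v_j\}$.  Each of these rounds $t$ deleted exactly $w_t$ chords,
all of them urgent.  Together with a chord that caused the rejection, this
gives $w(I)+1$ urgent chords.  None of them was inserted before round~$i$,
since $Q$ held no urgent chord when that round began.  So they all have both
ends in~$I$, and $e(I)>w(I)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:pst} and~\ref{t:main}]
Find the chords and run the sweep twice, the second time with $b(\{v_t\})$ in
place of~$w_t$.  By Lemma~\ref{l:sweep} and Theorem~\ref{t:criterion}, the
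region is tileable if and only if neither sweep rejects.  Each sweep makes
$O(p)$ operations on~$Q$.  Storing $Q$ in a binary heap already gives
Theorem~\ref{t:pst}.

For Theorem~\ref{t:main}, store $Q$ as two linked lists, one for each color,
sorted by increasing deadline.  Steps (ii) and (iii) then involve only the
heads of the lists.  To insert a chord $[t,j]$, scan its list from the head,
passing the chords $[i',j']$ with $j'<j$.  Such a chord satisfies
$i'\le t\le j'<j$.  Distinct chords of one color can meet only at a common
end, so (J2) rules out $i'<t<j'<j$.  Hence every chord passed has an end
at~$v_t$.  At most two chords of each color end at~$v_t$, so an insertion
takes constant time.  The total time is $O(p)$.
\end{proof}

\subsection{Other conventions}\label{ss:input}
The region may instead be given by the list of its cells along the boundary.
To recover the boundary word in time $O(p\log p)$, put these cells in a search
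tree and walk around~$R$, starting eastward along the bottom of a lowest cell.
At each lattice point, turn right if the cell ahead on the right is listed.
Otherwise go straight if the cell ahead on the left is listed, and turn left
if it is not.

One may also allow the boundary of a simply connected region to touch itself,
at points where exactly two cells of $R$ meet diagonally.  Double each such
point, giving one copy to each of the two cells.  These cells have the same
color, so the description of dominoes by $\Gamma$ is unaffected, and $R$
becomes a disjoint union of discs.  Their boundary words are found in time
$O(p)$ by radix sorting the boundary edges by their endpoints and turning left
at every doubled point.  The proofs above apply to each disc without change.

\section{Final remarks and open problems}\label{s:fin}

\subsection{}\label{ss:fin-height}
The closest earlier criterion is that of~\cite{PST}, which builds on the work
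of Thurston~\cite{Thu} and Fournier~\cite{Fou}.  It bounds the height
difference between two boundary points by a geodesic distance.
Theorem~\ref{t:criterion} also has one condition for each pair of boundary
points.  The gain is that our conditions count intervals inside an interval,
so they can be tested without building any structure in the interior of~$R$.

\subsection{}\label{ss:fin-credit}
The ingredients of the proof are classical.  The graph $\Gamma$ underlies the
correspondence between domino tilings and square ice, due to Elkies,
Kuperberg, Larsen and Propp~\cite{EKLP}.  The reduction to cuts with two
connected sides is standard for planar flows with terminals on the boundary;
see~\cite{OS}, and~\cite{KM} for routing in grids without holes.  The sweep
and Lemma~\ref{l:sweep} are the earliest deadline rule, or Glover's algorithm
for matchings in convex bipartite graphs~\cite{Glo}.

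The idea of counting chords that return to an arc was suggested by the theory
of positroids.  There, the boundary values of matchings of a reduced plabic
graph are described by inequalities on cyclic intervals, which depend only on
the endpoints of its strands~\cite{Pos,Oh}.  Lemma~\ref{l:cut} is also a
relative of the cut-point lemma for circular planar networks~\cite{CM}, and
the union of the discs cut off by returning strands is used in that setting
in~\cite{Jek}.  Our proofs do not rely on these results.  We have not found
Theorem~\ref{t:main} or Theorem~\ref{t:criterion} stated in the literature.

\subsection{}\label{ss:fin-oracle}
Our algorithm decides tileability but does not produce a tiling.
In~\cite{PST} it is also shown that, after preprocessing, the domino covering
a given cell in the maximum tiling can be found in time $O(\log^2p)$, and an
extension to lozenge tilings is outlined.  We do not reprove these two
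results.  Can such queries be answered directly from the order in which the
sweep deletes the chords?

\subsection{}\label{ss:fin-corners}
Aamand, Abrahamsen, Ahle and Rasmussen~\cite{AAAR} decide domino tileability
of a region with $k$ corners, possibly with holes, in time
$O(k^3\operatorname{polylog}k)$.  This is much faster than $O(p)$ when the
sides are very long, and much slower when $k$ is comparable to~$p$.  Note that
$\sigma(\{v\})=0$ unless $v$ is a corner of~$R$.  It would be interesting to
know whether \eqref{eq:criterion} can be tested in time nearly linear in~$k$,
by treating bundles of parallel chords together.

\begin{thebibliography}{AAAR}

\bibitem[AAAR]{AAAR}
A.~Aamand, M.~Abrahamsen, T.~D.~Ahle and P.~M.~R.~Rasmussen,
Tiling with squares and packing dominos in polynomial time,
\texttt{arXiv:2011.10983}.

\bibitem[CM]{CM}
E.~B.~Curtis and J.~A.~Morrow,
\emph{Inverse problems for electrical networks}, World Scientific, 2000.

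\bibitem[EKLP]{EKLP}
N.~Elkies, G.~Kuperberg, M.~Larsen and J.~Propp,
Alternating-sign matrices and domino tilings, I and~II,
\emph{J.~Algebraic Combin.}~\textbf{1} (1992), 111--132 and 219--234.

\bibitem[Fou]{Fou}
J.-C.~Fournier,
Pavage des figures planes sans trous par des dominos: fondement graphique de
l'algorithme de Thurston, parall\'elisation, unicit\'e et d\'ecomposition,
\emph{Theoret. Comput. Sci.}~\textbf{159} (1996), 105--128.

\bibitem[Glo]{Glo}
F.~Glover, Maximum matching in a convex bipartite graph,
\emph{Naval Res. Logist. Quart.}~\textbf{14} (1967), 313--316.

\bibitem[Hall]{Hall}
P.~Hall, On representatives of subsets,
\emph{J.~London Math. Soc.}~\textbf{10} (1935), 26--30.

\bibitem[Jek]{Jek}
D.~Jekel, Layering $\partial$-graphs and networks, \texttt{arXiv:1601.00247}.

\bibitem[KM]{KM}
M.~Kaufmann and K.~Mehlhorn, Routing through a generalized switchbox,
\emph{J.~Algorithms}~\textbf{7} (1986), 510--531.

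\bibitem[Oh]{Oh}
S.~Oh, Positroids and Schubert matroids,
\emph{J.~Combin. Theory, Ser.~A}~\textbf{118} (2011), 2426--2435.

\bibitem[OS]{OS}
H.~Okamura and P.~D.~Seymour, Multicommodity flows in planar graphs,
\emph{J.~Combin. Theory, Ser.~B}~\textbf{31} (1981), 75--81.

\bibitem[PST]{PST}
I.~Pak, A.~Sheffer and M.~Tassy, Fast domino tileability,
\emph{Discrete Comput. Geom.}~\textbf{56} (2016), 377--394;
\texttt{arXiv:1507.00770}.

\bibitem[Pos]{Pos}
A.~Postnikov, Total positivity, Grassmannians, and networks,
\texttt{arXiv:math/0609764}.

\bibitem[Thu]{Thu}
W.~P.~Thurston, Conway's tiling groups,
\emph{Amer. Math. Monthly}~\textbf{97} (1990), 757--773.

\end{thebibliography}

\end{document}
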